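\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Affine Nash actions over real closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Hrushovski and Pillay, an affine Nash group $G$ over a real closed field $R$ is, modulo a finite normal subgroup $N$, an open subgroup of $H(R)$ for an algebraic group $H$. We extend this from groups to actions. If $G$ acts properly and effectively on an affine Nash manifold $M$, then $M/N$ embeds equivariantly in the $R$-points of a quasiprojective $H$-variety of the same dimension. When $N$ acts freely, $M/N$ is a union of connected components of the $R$-points of a smooth one. A Nash version of the Mostow--Palais embedding theorem follows. Properness cannot be dropped for any noncompact $G$, but we show that every Nash action of $G$ on an affine Nash manifold is \'etale over an algebraic action on an orbifold.
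\end{abstract}

\section{Introduction and preliminaries}

Two basic results say that affine Nash objects come from algebraic geometry. By the theorem of Artin and Mazur (\cite{AM}, and section 8.4 of \cite{BCR}), an affine Nash manifold is Nash diffeomorphic to a union of connected components of a nonsingular real algebraic variety. By the theorem of Hrushovski and Pillay (2.1 and 3.1 of \cite{HP2}, completing \cite{HP1}), an affine Nash group $G$ over a real closed field $R$ has a Nash homomorphism with finite kernel $N$ onto an open subgroup of $H(R)$, for some algebraic group $H$. The second result algebraizes one action of $G$, namely its action on itself by translation. Here we take it as our starting point and determine what happens for the other actions.

In section 2 we show that the same $H$ and the same $N$ serve for every proper effective action of $G$ on an affine Nash manifold. Neither the group nor the manifold has to be connected or compact, $H$ need not be linear, and $R$ is arbitrary. In section 3 we consider actions which are not proper. They are always \'etale over algebraic actions on orbifolds. On the other hand every noncompact $G$ has an action which cannot be immersed in an algebraic action on a variety.

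Since \cite{HP2}, Sun \cite{Sun} and Fang and Sun \cite{FS} have developed the structure theory of affine Nash groups over $\R$, showing in particular that their homogeneous spaces are affine. Groups which are not affine are studied in \cite{BCH} and \cite{Barriga}. For actions, the closest results that we know are the equivariant embedding theorems of Mostow \cite{Mostow} and Palais \cite{Palais}, and the version for continuous semialgebraic maps and compact groups over $\R$ due to Park and Suh \cite{ParkSuh}. In Kawakami's work on Nash structures on smooth $G$-manifolds \cite{Kawakami}, an equivariant Nash embedding in a representation is part of the definition of ``affine''. Corollary \ref{MP} shows that for compact linear groups such an embedding exists as soon as the underlying manifold is affine. The classical proofs do not apply, because the average of a Nash function over a compact group is usually not Nash. Our main outside tool is a theorem of Alper, Hall, Halpern-Leistner and Rydh \cite{AHHR}.

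\vspace{2mm}
\noindent
Fix a real closed field $R$. Schemes, algebraic spaces and algebraic groups are over $R$, and are of finite type unless they are given as spectra of function rings. A \emph{variety} is a reduced separated scheme, possibly reducible. Algebraic spaces are quasi-separated but need not be separated. A \emph{module} for an algebraic group is a finite-dimensional rational representation.

On the real side all sets and maps are semialgebraic, all covers and partitions are finite, and ``connected'', ``compact'' and ``proper'' have their semialgebraic meanings. A \emph{space} is a locally closed semialgebraic subset of some $R^l$. A Nash manifold is \emph{affine} if it is Nash diffeomorphic to a Nash submanifold of some $R^l$. The Nash functions on a connected affine Nash manifold $M$ form a normal domain of transcendence degree $\dim M$ over $R$. By \emph{transfer} we mean the Tarski--Seidenberg principle, applied to data of bounded complexity.

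\begin{Definition}
Let $G$ be an affine Nash group. An algebraization of $G$ is a Nash homomorphism $\rho:G\to H(R)$ with finite kernel and Zariski dense image, where $H$ is an algebraic group. An affine Nash $G$-manifold is an affine Nash manifold $M$ with a Nash action $G\times M\to M$. The action is proper if $(g,x)\mapsto(gx,x)$ is proper, and effective if no $g\ne1$ fixes a connected component of $M$ pointwise.
\end{Definition}

Algebraizations exist by \cite{HP2}. The image of one is open and closed in $H(R)$. For connected $M$, effective just means faithful.

\begin{Fact}\label{facts}
(a) Given finitely many Nash functions on an affine Nash manifold $M$, one can identify $M$ with an open, Zariski dense subset of $U(R)$, for a smooth affine variety $U$ on which these functions are regular.

(b) Let $b$ be a $C^2$ function and $\varepsilon$ a positive continuous function on an open subset of $R^k$. Then there is a Nash function $b'$ such that all derivatives of $b'-b$ of order at most $2$ are less than $\varepsilon$ in absolute value.

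(c) Let $V$ be an $O_m$-module, $K=O_m(R)$, and let $\kappa:V\to R^k$ be given by generators of $R[V]^K$. Then $\kappa$ is proper and its nonempty fibres are the orbits. If $V_x$ is the normal space at $x$ to $Kx$ for an invariant inner product, then restriction to $x+V_x$ identifies the completion of $R[V]^K$ at $\kappa(x)$ with $R[[V_x]]^{K_x}$. In particular, if $K_x=1$ then $\ker d_x\kappa=T_x(Kx)$.
\end{Fact}

Part (a) is the Artin--Mazur theorem, 8.4.4 of \cite{BCR}. Part (b) is Shiota's approximation theorem \cite{Shiota}; see \cite{CS} for arbitrary $R$. Part (c) follows by transfer from Luna's slice theorem \cite{Luna}, since the complex orbit of a real point $x$ is closed and its stabilizer is the complexification of $K_x$ (section 5 of \cite{Schwarz}).

\vspace{2mm}
\noindent
Throughout, $L=\GL_m$ for a suitable $m$, and $K=O_m(R)$. We write $Q=L/O_m$ for the affine variety of nondegenerate quadratic forms, $I$ for its base point, and $Q^+\subset Q(R)$ for the positive definite forms. On each $L$-module $V$ we fix a $K$-invariant inner product, and for $q=gI$ we put $|v|_q^2=|g^{-1}v|^2$. This is an $L$-invariant regular function on $Q\times V$, positive definite in $v$ when $q\in Q^+$.

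Suppose that a Nash group $G$ acts continuously and properly on a space $S$, which we may take to be closed in $R^l$. Put
\[
\mu(x)=\min_{g\in G}|gx|^2,\qquad C=\{x\in S:|x|^2\le 1+\mu(x)\}.
\]
By properness $\mu$ is continuous and $G\times C\to S$ is a proper surjection. The orbit relation on $C$ is proper, so $S/G$ is again a space \cite{Brumfiel}. If $G=L(R)$, then $(q,\mu):S\to Q^+\times R$ is proper for every continuous equivariant $q:S\to Q^+$. Indeed, a bound on $\mu(x)$ gives $x=gx'$ with $x'$ in a compact set, and confining $q(x)$ to a compact set then confines $g$ to one.

The next lemma replaces averaging at the level of continuous maps. Part (iv) is a variant of the theorem of \cite{ParkSuh}.

\begin{Lemma}\label{top}
Let $G\to L(R)$ be a homomorphism of Nash groups, and let $G$ act continuously and properly on a space $S$.

(i) There is a continuous equivariant map $q:S\to Q^+$.

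(ii) A continuous equivariant map $f$ from a closed invariant set $A\subset S$ to an $L$-module $V$ extends to such a map on $S$.

(iii) Let $\pi:E\to S$ be an equivariant local homeomorphism of spaces. A continuous equivariant section $\sigma$ of $\pi$ over a locally closed invariant set $A$ extends to such a section over an invariant open neighbourhood of $A$.

(iv) If $G=L(R)$, there is a continuous equivariant injection of $S$ into an $L$-module.
\end{Lemma}
\begin{proof}
Put $c(x)=\max(0,1+\mu(x)-|x|^2)$. Its support lies in $C$, and it is positive somewhere on each orbit.

(i) The formula $\|v\|_x=\max_g c(g^{-1}x)\,|g^{-1}v|$ defines a continuous equivariant family of norms on $R^m$. Let $q(x)$ define the centred ellipsoid of least volume containing the unit ball of $\|\cdot\|_x$. Existence, uniqueness and continuity of this L\"owner ellipsoid hold by transfer.

(ii) Let $\tilde f:S\to V$ be any continuous extension. The function
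\[
(x,v)\longmapsto\max_{g:\ c(g^{-1}x)>0}\Big(|v-g\tilde f(g^{-1}x)|^2_{q(x)}-\frac1{c(g^{-1}x)}\Big)
\]
is continuous and invariant, and is the sum of $|v|^2_{q(x)}$ and a convex function of $v$. So it has a unique minimum point in $v$, which depends continuously and equivariantly on $x$. For $x\in A$ this point is $f(x)$.

(iii) We may assume $A$ closed. Say $E\subset R^k$, and extend $\sigma$ to a continuous $\tilde\sigma:S\to R^k$. Let $\delta(p)>0$ be the minimum of $1$ and the distance from $(p,p)$ to the set of pairs of distinct points of $E$ with the same image. Then $\pi$ is injective on the open set $\{p:2|p-\tilde\sigma(\pi p)|<\delta(p)\}$. So $\sigma$ extends to a continuous section $\sigma'$ over an open set $O\supset A$.

Consider the set of $x$ such that, as $g$ ranges over the elements with $g^{-1}x\in C$, the point $g^{-1}x$ stays in $O$ and $g\sigma'(g^{-1}x)$ is constant. This set is invariant and contains $A$. It is open, because $G\times C\to S$ is proper and two continuous lifts through $\pi$ agree on an open set. The constant value is the required section.

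(iv) We have $S=L(R)\times_KS_0$ with $S_0=q^{-1}(I)$, so it is enough to find a $K$-equivariant injection on $S_0$. The stabilizers $K_x$ belong to a semialgebraic family of closed subgroups of $K$ defined over $\mathbb Q$. Over $\R$ there are only countably many conjugacy classes of closed subgroups of $K$, so by definable choice the family meets finitely many. Each closed subgroup is the stabilizer of a vector in a sum of tensor powers of $\R^m$. By transfer and definable choice there are therefore an $L$-module $V$ and a bounded $K$-equivariant map $j:S_0\to V$, perhaps discontinuous, which is injective on each orbit.

Let $S_{i+1}$ be the closure in $S_i$ of the set of discontinuities of $j|S_i$. Dimensions drop, so eventually $S_i=\emptyset$. Let $d_i$ be a continuous invariant function with zero set $S_{i+1}$. Then $d_ij$ is continuous on $S_i$, and extends to $S_0$ by (ii). These extensions, together with $S_0\to S_0/K$, separate points.
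\end{proof}

Finally we need maps into algebraic spaces. Let $\cC(S)$ be the ring of continuous functions on a space $S$. By a \emph{map} $\phi:S\to Z$ to an algebraic space we mean an $R$-morphism $\Spec\cC(S)\to Z$. Equivariance of $\phi$ means an equality of two maps on $G\times S$. Since $\cC(\{f\neq0\})=\cC(S)[1/f]$ (2.6.4 of \cite{BCR}), maps can be glued along open covers. For a variety $Z$, a map is just a continuous map $S\to Z(R)$.

Any map $\phi$ factors through an affine scheme $T$ of finite type. It follows that $\phi$ factors through any open or closed subspace of $Z$ containing all its values. If $W\to Z$ is a morphism with $W$ quasi-affine, then $T\times_ZW$ is quasi-affine, and the lifts of $\phi$ to $W$ are the continuous sections of the space
\[
\phi^*W=S\times_{T(R)}(T\times_ZW)(R)\longrightarrow S .
\]
This description is compatible with change of $S$. So when $\phi$ and $W\to Z$ are equivariant, $G$ acts continuously on $\phi^*W$.

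\section{Algebraicity of proper affine Nash actions}

Fix an affine Nash group $G$, any algebraization $\rho:G\to H(R)$, with kernel $N$, and an affine Nash $G$-manifold $M$ of dimension $n$. Our main result is:

\begin{Theorem}\label{main}
Suppose that the action is proper, and that either it is effective or $H$ is linear. Then there are a normal quasiprojective $H$-variety $X$ of dimension $n$ and a proper equivariant Nash map $\varphi:M\to X(R)$ such that:

(i) the nonempty fibres of $\varphi$ are exactly the $N$-orbits;

(ii) if $x$ has trivial stabilizer in $N$, then $X$ is smooth at $\varphi(x)$ and $\varphi$ is a local diffeomorphism at $x$.

If $H$ is linear, $X$ can be taken affine. If $N$ acts freely, for instance if $N=1$, then $M/N$ is equivariantly Nash diffeomorphic to a union of connected components of the set of $R$-points of a smooth quasiprojective $H$-variety.
\end{Theorem}

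Taking for $H$ the Zariski closure of a linear group $G$, and embedding $X$ in a module, we obtain:

\begin{Corollary}\label{MP}
An affine Nash manifold with a proper Nash action of a Nash subgroup of $\GL_m(R)$ has an equivariant closed Nash embedding in a finite-dimensional representation of that group.
\end{Corollary}

When $H$ is not linear some effectiveness is needed: the group of $R$-points of an elliptic curve may permute its two components nontrivially, and this action on a two-point set is not induced by an algebraic action of the curve.

The proof has five steps. Step I, in which the action is arbitrary, maps the frame bundle of $M$ to an algebraic space $Z$ on which $H$ acts. This space is in general not separated. In Step II we lift the map, continuously, to an affine variety which is smooth over $Z$. Step III turns continuous sections into Nash sections. Step IV puts these together when $H$ is linear, and Step V deals with the abelian part of $H$.

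\subsection*{Step I. An algebraic space}

\begin{Lemma}\label{bir}
There are a smooth affine variety $U$ in whose $R$-points $M$ is open and Zariski dense, a smooth quasiprojective $H$-variety $Y$, and a dominant \'etale morphism $\psi:U^\circ\to Y$ on a dense open subset of $U$, such that $\psi(gx)=\rho(g)\psi(x)$ whenever $x,gx\in M\cap U^\circ$.
\end{Lemma}
\begin{proof}
We send a point to the Zariski closure of the graph of its orbit map. Say $M\subset R^l$, and let $\overline H$ be a projective completion of $H$ to which left translation extends (section 5.2 of \cite{Brion1}). Let $M_i$ and $G_j$ be the components of $M$ and $G$. Let $\cM_i\subset\cM_{ij}$ be the fraction fields of the rings of Nash functions on $M_i$ and on $G_j\times M_i$. The map $(g,x)\mapsto(\rho(g)^{-1},gx)$ defines an $\cM_{ij}$-point of $\overline H\times\mathbb P^l$. For fixed $i$ let $\Theta_i\subset(\overline H\times\mathbb P^l)_{\cM_i}$ be the reduced closure of these points. It defines an $\cM_i$-point $\psi_i$ of the Hilbert scheme of $\overline H\times\mathbb P^l$, on which $H$ acts.

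If $\gamma\in G$ carries $M_i$ to $M_{i'}$, the substitution $g\mapsto g\gamma$ shows that $\psi_{i'}\circ\gamma=\rho(\gamma)\psi_i$. So the union of the closures of the images of the $\psi_i$ is a projective variety stable under $\rho(G)$, hence under $H$. Let $Y$ be its smooth locus.

Let $k_i\subset\cM_i$ be the residue field of the image of $\psi_i$, over which $\Theta_i$ is defined. As $\dim\Theta_i\le\dim H$ and $\rho(G)$ is Zariski dense, there is $g\in G$ such that the fibre of $\Theta_i$ over $\rho(g)^{-1}$ is finite. This fibre contains the $\cM_i$-point $x\mapsto gx$, whose coordinates are therefore algebraic over $k_i$. Hence $k_i$ has transcendence degree $n$. By Fact \ref{facts}(a), applied to each $M_i$, we can choose $U$ so that the $\psi_i$ define a rational map on $U$. It is generically finite, so generically \'etale.
\end{proof}

The Lie algebra of $H$ acts by vector fields on $Y$, hence on $U^\circ$. On $M\cap U^\circ$ these are the Nash vector fields of the $G$-action. A rational function which is Nash at a point is regular there. So after replacing $U$ by a Zariski neighbourhood of $M$, the vector fields are regular on $U$.

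Put $P=H\times U$, $P^\circ=H\times U^\circ$ and $\tau(h,u)=h\psi(u)$, a smooth morphism $P^\circ\to Y$. The vector fields $(\xi,-\xi_U)$, with $\xi$ left invariant, span an integrable subbundle $\cF\subset TP$. It is complementary to $TU$, and equals $\ker d\tau$ on $P^\circ$. We now construct an algebraic variant of the holonomy groupoid of this foliation (compare \cite{TV} for foliations with compact leaves). Let $\widetilde\Gamma$ be the normalization of the closure of $\Gamma^\circ=P^\circ\times_YP^\circ$ in $P\times P$, and let $\Gamma\subset\widetilde\Gamma$ be the open set where both projections to $P$ are smooth.

\begin{Lemma}\label{groupoid}
(i) Any two smooth morphisms $a,b:T\to P$ with $\tau a=\tau b$ as rational maps are the projections of a unique morphism $T\to\Gamma$.

(ii) $\Gamma$ is a smooth groupoid on $P$, unramified over $P\times P$. It acts on the bundle $TP/\cF$, and its stabilizer groups are finite and act faithfully on the fibres.
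\end{Lemma}
\begin{proof}
(i) The scheme $T$ is normal and a dense open subset maps to the smooth variety $\Gamma^\circ$. So $(a,b)$ lifts uniquely to $\widetilde\Gamma$. To see that the lift lands in $\Gamma$, work over the algebraic closure $k$ of $R$, at a closed point $t$ of $T$.

By the formal Frobenius theorem there are formal coordinates $(y,z)$ at $a(t)$ and $(y',z')$ at $b(t)$ in which $\cF$ is $\ker dy$, respectively $\ker dy'$. The inverse images of $\cF$ under $a$ and $b$ are subbundles of the tangent bundle of $T$ which agree generically, so they are equal. Thus $y\circ a$ and $y'\circ b$ are complete systems of first integrals of one foliation, and after changing $y'$ we may assume that they coincide.

Let $\Lambda$ be the smooth formal germ $\{y=y'\}$ in $P\times P$. It has the same dimension as $\Gamma^\circ$. Rational functions on $Y$ pull back by $\tau$ to functions killed by $\cF$, so to elements of the fraction fields of $k[[y]]$ and $k[[y']]$. Hence $\tau a=\tau b$ implies that the generic point of $\Lambda$ lies over $\Gamma^\circ$. So $\Lambda$ is a smooth formal branch of the closure of $\Gamma^\circ$. It is therefore the completion of $\widetilde\Gamma$ at a point $\gamma$, and $\gamma\in\Gamma$. The completion of $T$ at $t$ maps to $\Lambda$, so by uniqueness of the lift $t$ maps to $\gamma$.

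(ii) Apply (i) to $T=P$, $\Gamma$ and $\Gamma\times_P\Gamma$ to obtain the identity, inverse and composition. The axioms follow from uniqueness. The two pullbacks of $TP/\cF$ to $\Gamma$ are the same quotient of $T\Gamma$, which gives the action. By the proof of (i) with $T=\Gamma$, each completion of $\Gamma$ is a germ $\Lambda$ as above. So $\Gamma\to P\times P$ is unramified, and a point of $\Gamma$ is determined by its two projections and the formal isomorphism of transversals that it induces. Finally, in characteristic zero a formal automorphism of finite order with trivial linear part is the identity.
\end{proof}

We write $\Fr$ for the frame bundle, with its action of $\GL_n$.

\begin{Proposition}\label{space}
There are a smooth algebraic space $Z$ with an action of $H\times\GL_n$ and an \'etale morphism $\Fr(U)\to Z$ whose restriction $\phi:\Fr(M)\to Z$ is $G\times\GL_n(R)$-equivariant.
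\end{Proposition}
\begin{proof}
The frame bundle of $TP/\cF$ is $H\times\Fr(U)$. By Lemma \ref{groupoid}(ii), $\Gamma$ induces a smooth equivalence relation on it. Let $Z$ be the quotient. The action of $H$ by left translation on $P$ lifts to $\Gamma$, so $H\times\GL_n$ acts on $Z$. As $\{1\}\times U$ is transverse to $\cF$, the $\GL_n$-equivariant morphism $\Fr(U)\to Z$ is \'etale.

Consider the two Nash submersions $G\times H(R)\times M\to P(R)$ sending $(g,h,x)$ to $(h\rho(g),x)$ and to $(h,gx)$. By Fact \ref{facts}(a) they are restrictions of smooth morphisms $a,b$ on a variety in which their source is Zariski dense, and $\tau a=\tau b$. So they lift to a Nash map into $\Gamma(R)$. The induced isomorphism between the fibres $T_xM$ and $T_{gx}M$ of $TP/\cF$ is the differential of $g$. Setting $h=1$ gives the $G$-equivariance of $\phi$.
\end{proof}

\subsection*{Step II. A continuous lift to an affine variety}

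\begin{Proposition}\label{lift}
Let $G'\to L(R)$ be a homomorphism of Nash groups, and let $G'$ act continuously and properly on a space $S$. Let $Z$ be any reduced algebraic space with an action of $L$, and $\phi:S\to Z$ an equivariant map whose values have reductive stabilizers in $L$. Then there are an affine $L$-variety $W$, a smooth equivariant morphism $p:W\to Z$, and a continuous equivariant map $\sigma:S\to W(R)$ with $p\sigma=\phi$.
\end{Proposition}

We use the following case of Theorem 1.3(1) of \cite{AHHR}.

\begin{Fact}\label{AHHR}
Let $\mathcal Z$ be a quasi-separated algebraic stack of finite type over a field of characteristic zero, with affine stabilizers, and let $\mathcal Z_0$ be a closed substack. Every smooth morphism $[W_0/\GL_m]\to\mathcal Z_0$ with $W_0$ affine is the restriction to $\mathcal Z_0$ of a smooth morphism $[W'/\GL_r]\to\mathcal Z$, for some $r$ and some affine $W'$.
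\end{Fact}

This provides a neighbourhood of a closed stratum. The next lemma joins it to an open stratum. The construction is a dilatation, in the spirit of \cite{Artin}.

\begin{Lemma}\label{dil}
Let $Z^\circ\subset Z$ be an invariant affine open subspace. Let $W_1$ be a closed invariant subvariety of an $L$-module $V_1$, let $p_1:W_1\to Z$ be smooth and equivariant, and let $s$ be an invariant regular function on $W_1$ with $p_1(W_1[1/s])\subset Z^\circ$. Then $p_1$ factors equivariantly as $W_1\xrightarrow{i}W\xrightarrow{p}Z$, where $p$ is smooth, $W$ is quasi-affine and contains $D=Z^\circ\times\mathbb G_m\times V_1$ as an invariant open subset over $Z$, and
\[
i(w)=(p_1(w),s(w),w)\in D\qquad\text{on }W_1[1/s].
\]
\end{Lemma}
\begin{proof}
Let $V=\A^1\times V_1$, with first coordinate $t$, and $f(w)=(s(w),w)$. As $L$ is linearly reductive and $W_1$ is affine, $df(T_{W_1/Z})$ has an invariant complement $\cN$ in the trivial bundle $W_1\times V$. The morphism
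\[
\theta_0:\cN\to Z\times V,\qquad\theta_0(w,v)=(p_1(w),f(w)+v)
\]
is \'etale along the zero section. For an integer $k\ge2$, to be chosen, put $\theta(w,v)=\theta_0(w,s(w)^kv)$. Then $\theta^*t=s\eta$, where $\eta=1+s^{k-1}t(v)$. Let $W'\subset\cN$ be the open set where $\eta\neq0$ and $\theta_0$ is \'etale at $(w,s^kv)$. It contains the zero section and the whole subscheme $\cN_0=\{s=0\}$ of $\cN$. Moreover $\theta$ restricts to an \'etale morphism $W'[1/s]\to D$.

Let $W$ be the pushout of the open immersion $W'[1/s]\subset W'$ along this \'etale morphism (see \cite{Rydh}). It is the quotient of $W'\sqcup D$ by the \'etale equivalence relation which identifies points of $W'[1/s]\sqcup D$ having the same image in $D$. So $W$ is an algebraic space with an $L$-action and an equivariant morphism to $Z\times V$, and it is smooth over $Z$. In it $\{t\ne0\}=D$ and $\{t=0\}=\cN_0$. Let $i$ be given by the zero section. It remains to choose $k$ so that $W$ is quasi-affine.

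A regular function on $W$ is a pair of functions on $D$ and $W'$ which agree on $W'[1/s]$. The coordinates of $V$ give such functions, and so does $t^cb$ for $b\in\cO(Z^\circ)$ and large $c$. With $1/t$ these generate $\cO(D)$. On $\cN_0$ the coordinates of $V$ generate $\cO(W_1)/(s)$, and we still need the fibre coordinates.

The morphism $(p_1,f)$ is a closed immersion of $W_1[1/s]$ into the affine variety $D$, and $\theta_0$ identifies its normal bundle with $\cN$. So for each $\ell$ in a basis of $V^*$ there are $c\geq 0$ and $a\in\cO(Z^\circ\times V)$ such that
\[
\theta_0^*a=s^c\ell(v)+\sum_{j\ge2}a_j(w,v)\qquad\text{on }\cN[1/s].
\]
Here the sum is finite, $a_j$ is homogeneous of degree $j$ in $v$ with coefficients in $\cO(W_1)[1/s]$, and nothing depends on $k$. Then
\[
\theta^*(t^{-c-k}a)=\eta^{-c-k}\Big(\ell(v)+\sum_{j\ge2}s^{(j-1)k-c}a_j(w,v)\Big).
\]
For large $k$ this extends to a regular function on $W'$ congruent to $\ell(v)$ modulo $s$.

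So finitely many regular functions on $W$, including $t$, define a morphism to an affine space which is an immersion on $\{t\neq0\}$ and on the subscheme $\{t=0\}$. This morphism is unramified and universally injective, hence a monomorphism. In particular it is separated and quasi-finite, so $W$ is a quasi-affine scheme by Zariski's main theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
Fix $q:S\to Q^+$ as in Lemma \ref{top}(i). We start with an observation. A closed invariant subset $W_2$ of an affine $L$-variety $W$ is the zero set of an equivariant morphism $\nu$ to a module. Put
\begin{equation}\label{s}
s(w,q)=|\nu(w)|_q^2 .
\end{equation}
This is an invariant regular function on $W\times Q$ which vanishes on $W_2\times Q$ and is positive on $(W\setminus W_2)(R)\times Q^+$. Hence it is enough to prove the proposition with $W$ quasi-affine. Indeed, we can then embed $W$ as an invariant open subset of an affine $L$-variety, take for $W_2$ the complement, and pass to the affine variety $\{s\neq0\}$ and the map $(\sigma,q)$.

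We use noetherian induction on $Z$, the empty case being trivial. There is a nonempty invariant open $Z^\circ\subset Z$ which either is affine or contains no value of $\phi$. To find it, note that the largest open subscheme of $Z$ is dense, and is stable under $L(R)$, so under $L$. Pass to an irreducible invariant open subset, and make it separated by removing the closure of the projection of $\overline\Delta\setminus\Delta$, where $\Delta$ is the diagonal. By Rosenlicht's theorem we may shrink further so that there is a geometric quotient. If the generic stabilizer is reductive, the generic fibre of the quotient map is affine by Matsushima's criterion, and so is the preimage of a small affine open subset of the quotient. Otherwise no stabilizer is reductive on some nonempty invariant open set, reductivity being a constructible condition.

Let $\Sigma=Z\setminus Z^\circ$, with its reduced structure, and $A=\phi^{-1}(\Sigma)$. By induction we have $W_0\to\Sigma$ and $\sigma_0:A\to W_0(R)$ as in the statement.

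\vspace{2mm}
\noindent
{\em Claim 1.} There is a smooth equivariant morphism $p_1:W_1\to Z$, with $W_1$ quasi-affine, whose restriction to $\Sigma$ is $W_0\to\Sigma$.
\newline
{\em Proof.} Apply Fact \ref{AHHR} to $[W_0/L]\to[\Sigma/L]\subset[Z/L]$ and pull back to $Z$. We obtain an affine $L\times\GL_r$-variety $T$ and a smooth morphism $T\to Z$ which is $L$-equivariant and $\GL_r$-invariant. The preimage of $\Sigma$ is a principal $\GL_r$-bundle over $W_0$, so the $\GL_r$-orbits in it are closed and free. By Luna's slice theorem, $T\to\Spec\cO(T)^{\GL_r}$ is a principal bundle over a neighbourhood of the closed subscheme $W_0$. Let $W_1$ be the largest open set over which this holds. It is $L$-stable, and $T\to Z$ descends to it.

\vspace{2mm}
\noindent
{\em Claim 2.} On some invariant open neighbourhood $S_1$ of $A$, the map $\phi$ has an equivariant lift $\sigma_1$ to $W_1$.
\newline
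{\em Proof.} Embed $W_1$ equivariantly in a module $V$, and extend $\sigma_0$ to a continuous equivariant $f:S\to V$ by Lemma \ref{top}(ii). The space $\phi^*W_1\to S$ is the pullback of a Nash submersion along a continuous map, and its fibres are immersed in $V$. Let $E\subset\phi^*W_1$ consist of the nondegenerate critical points of $|\cdot-f(x)|^2_{q(x)}$ on the fibre over $x$, for all $x\in S$. By the implicit function theorem $E\to S$ is a local homeomorphism. It is equivariant, and $\sigma_0$ is a section over $A$. Now apply Lemma \ref{top}(iii).

\vspace{2mm}
\noindent
If $A=S$ we have finished, so assume that $Z^\circ$ is affine. Using (\ref{s}) twice, we may assume that $W_1$ is affine and has an invariant regular function $s$ which vanishes on $p_1^{-1}(\Sigma)$, with $s\sigma_1>0$ on $S_1\setminus A$. Take $W$ from Lemma \ref{dil}. Let $\chi:S\to[0,1]$ be continuous and invariant, equal to $1$ near $A$, with support in $S_1$. Put $\sigma=i\sigma_1$ on the interior of $\{\chi=1\}$, and
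\[
\sigma=\big(\phi,\ \chi\cdot s\sigma_1+1-\chi,\ \chi\cdot\sigma_1\big)\in D(R)\qquad\text{on }S\setminus A .
\]
The middle coordinate is positive, and the two definitions agree on the overlap. So $\sigma$ is an equivariant lift of $\phi$.
\end{proof}

\subsection*{Step III. Nash sections}

Let $V$ be an $L$-module and $\Omega\subset Q^+\times V$ an $L(R)$-invariant Nash submanifold. The map $\kappa$ of Fact \ref{facts}(c), viewed on $\{I\}\times V$, extends to an invariant Nash map $\kappa:Q^+\times V\to R^k$. It identifies $\Omega/L(R)$ with the locally closed set $\kappa(\Omega)$. Call a function on $\Omega$ \emph{basic} if it has the form $b\circ\kappa$, with $b$ of class $C^2$ on an open neighbourhood of $\kappa(\Omega)$. A $C^2$ function of basic functions is basic. By $C^2$ partitions of unity in $R^k$, a function is basic if it is so on each member of an invariant open cover.

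\begin{Lemma}\label{basic}
Every invariant Nash function $f$ on $\Omega$ is basic.
\end{Lemma}
\begin{proof}
Restrict $f$ to the $K$-stable Nash submanifold $\Omega\cap(\{I\}\times V)$ of $V$, and extend it to an invariant tubular neighbourhood $O\subset V$ by the nearest point retraction. We may assume $\kappa(O)$ connected. Then the invariant Nash functions on $O$ form a normal domain containing $\mathcal A=R[V]^K$. The function $f$ is algebraic over $\mathcal A$, being a semialgebraic function of $\kappa$. Let $\mathcal B$ be the normalization of $\mathcal A[f]$. It consists of invariant Nash functions, so we obtain a continuous section of $(\Spec\mathcal B)(R)\to(\Spec\mathcal A)(R)$ over $\kappa(O)$.

For $x\in O$, Taylor expansion along $x+V_x$ gives homomorphisms of complete local rings
\[
\widehat{\mathcal A}\longrightarrow\widehat{\mathcal B}\longrightarrow R[[V_x]]^{K_x}
\]
whose composite is an isomorphism by Fact \ref{facts}(c). Since $\mathcal B$ is normal, $\widehat{\mathcal B}$ is a domain, of the same dimension as $\widehat{\mathcal A}$. So both arrows are isomorphisms, and $\Spec\mathcal B\to\Spec\mathcal A$ is \'etale along the section.

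The \'etale locus is covered by finitely many Zariski open sets, each of which is the restriction to $\Spec\mathcal A\subset\A^k$ of an affine variety $T$ \'etale over $\A^k$. The function $f$ extends to $T$. By Lemma \ref{top}(iii) for the trivial group, the corresponding part of our section extends to a section of $T(R)\to R^k$ over an open set, and this section is Nash. So $f$ is basic on each member of an invariant open cover.
\end{proof}

\begin{Proposition}\label{section}
Let $F$ be a Nash manifold, not assumed affine but homeomorphic to a space, with a proper Nash action of $L(R)$. If an equivariant Nash submersion $\pi:\Omega\to F$ has a continuous equivariant section $\sigma$, then it has an equivariant Nash section.
\end{Proposition}
\begin{proof}
The section will be the fibrewise minimum of an invariant Nash function. Regard $Q^+\times V$ as an open subset of an $L$-module. For $p,p'\in\Omega$ put $d(p,p')=|p-p'|^2_{q'}$, where $q'$ is the first component of $p'$. This is an invariant Nash function. Put $\Phi_0(p)=d(p,\sigma\pi(p))$ and
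\[
B_x=\{p\in\pi^{-1}(x):\Phi_0(p)\le r(x)\}.
\]
Here $r$ is a positive continuous invariant function on $F$, so small that the following hold for the inner product at $\sigma(x)$. The closed ball of squared radius $r(x)$ about $\sigma(x)$ misses $\overline\Omega\setminus\Omega$. Orthogonal projection maps $B_x$ diffeomorphically onto a convex subset of the tangent space of the fibre at $\sigma(x)$. In these coordinates $\Hess\Phi_0\ge1$ on $B_x$. All small values of $r(x)$ have these properties, locally uniformly in $x$. So $r$ exists, because a function on the space $F/L(R)$ which is locally bounded below by positive constants has a positive continuous minorant. Note that $\bigcup_xB_x\to F$ is proper.

Suppose that $\Phi$ is an invariant Nash function on $\Omega$ such that
\begin{equation}\label{close}
|\Phi-\Phi_0|<r(x)/2,\qquad\|\Hess(\Phi-\Phi_0)\|<1\qquad\text{on }B_x
\end{equation}
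for all $x$. Then $\Phi$ is strictly convex on $B_x$, and at its minimum point $\Phi_0<r(x)$. So it has exactly one critical point on $B_x$, which is interior and nondegenerate. By the implicit function theorem these points form an equivariant Nash section. The inequalities (\ref{close}) are strict, with continuous invariant margins, on a closed subset of $\Omega$. So by Fact \ref{facts}(b) it suffices to find a \emph{basic} function $\Phi$ satisfying them.

Partition $F$ into invariant Nash submanifolds $F_j$ on which $\sigma$ is Nash. This is done by induction on dimension, saturating at each stage a relatively open part on which $\sigma$ is Nash and whose complement has smaller dimension. Consider
\[
E_j=\{(x,p)\in F_j\times\Omega:\ p-\sigma(x)\perp d\sigma(T_xF_j)\oplus\ker d_{\sigma(x)}\pi\}.
\]
On an invariant neighbourhood of the points $(x,\sigma(x))$, the set $E_j$ is a Nash manifold and $(x,p)\mapsto\pi(p)$ is a local diffeomorphism to $F$. Lemma \ref{top}(iii) therefore gives an equivariant Nash section $\sigma_j$ of $\pi$ over an invariant open set $O_j\supset F_j$, equal to $\sigma$ on $F_j$. After shrinking $O_j$, the function $d(\cdot,\sigma_j(x))$ satisfies (\ref{close}) for all $x\in O_j$.

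Choose invariant sets $C_j\subset O_j$, closed in $F$, whose interiors cover $F$. The map $\kappa\sigma_j$ embeds $O_j/L(R)$ topologically in $R^k$. So there is a $C^2$ function $\lambda_j\ge0$ on $R^k$ such that $\lambda_j\kappa\sigma_j$ is positive exactly on the interior of $C_j$. Extend these functions by zero and divide by their sum, to get a partition of unity $(\chi_j)$ on $F$. Put
\[
\Phi(p)=\sum_j\chi_j(\pi p)\,d(p,\sigma_j\pi(p)).
\]
This satisfies (\ref{close}), since on each fibre it is a convex combination of functions which do. It is basic by Lemma \ref{basic}, applied on $\pi^{-1}(O_j)$ to the components of $\kappa\sigma_j\pi$ and to $d(p,\sigma_j\pi(p))$.
\end{proof}

\subsection*{Step IV. The linear case}

Assume now that the action is proper and that $H\subset\GL_{m_0}$. Put $m=m_0+n$, embed $H'=H\times\GL_n$ in $L=\GL_m$ by diagonal blocks, and let $G'=G\times\GL_n(R)$. This group acts properly on $\Fr(M)$. An element of $N$ has finite order, so if it fixes a frame at $x$ then it is the identity on the component of $x$. Hence $\Fr(M)/N$ is a Nash manifold. So is
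\[
F=L(R)\times_{G'}\Fr(M),
\]
which is a bundle with fibre $\Fr(M)/N$ over a homogeneous space of $L(R)$. As the quotient of a proper action $F$ is homeomorphic to a space, and $L(R)$ acts properly on it.

\begin{Lemma}\label{emb}
There is an equivariant closed Nash embedding $\iota:F\to Q^+\times V$, for some $L$-module $V$.
\end{Lemma}
\begin{proof}
Take $\phi:\Fr(M)\to Z$ from Proposition \ref{space}, and view $Z$ as a closed subspace of $Z'=L\times^{H'}Z$. As $\phi$ is \'etale and equivariant, the stabilizer in $L$ of the image of a frame has the same Lie algebra as the stabilizer of that frame in $G'$. The latter group is compact, so the former is reductive. Proposition \ref{lift} gives an affine $L$-variety $W$, a smooth morphism $p:W\to Z'$, and a lift $\sigma$ of $\phi$. The lift extends to a continuous $L(R)$-equivariant map $\sigma:F\to W(R)$.

Let $q:F\to Q^+$ and $j:F\to V'$ be given by Lemma \ref{top}(i) and (iv), and let $\mu$ be the function on $F$ defined before that lemma. Replace $W$ by $Q\times W\times V'\times\A^1$ and $\sigma$ by $(q,\sigma,j,\mu)$. Now $\sigma$ is a closed topological embedding, and $W$ is a smooth closed invariant subvariety of some $Q\times V$.

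The space $\phi^*W$ is a Nash $G'$-manifold, submersive over $\Fr(M)$ and \'etale over $p^{-1}(Z)(R)$. As $W=L\times^{H'}p^{-1}(Z)$, the Nash manifold $E=L(R)\times_{G'}\phi^*W$ is submersive over $F$ and \'etale over $W(R)$. The lift gives a section of $E\to F$, which we can also view as a section of $E\to W(R)$ over $\sigma(F)$. Since $L(R)$ acts properly on the part of $W(R)$ over $Q^+$, Lemma \ref{top}(iii) extends it over an invariant open set $\Omega\supset\sigma(F)$ in that part. Composing with $E\to F$ we get an equivariant Nash submersion $\pi:\Omega\to F$ with $\pi\sigma=\mathrm{id}$.

Shrink $\Omega$ so that the $\A^1$-coordinate differs from $\mu\pi$ by less than $1$. Proposition \ref{section} gives an equivariant Nash section $\iota$ of $\pi$, which is an embedding. It is proper as a map to $Q^+\times V$, by the remark on $(q,\mu)$ before Lemma \ref{top}.
\end{proof}

\begin{Remark}\label{quot}
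If moreover $G$ acts freely on $M$, then $L(R)$ acts freely on $F$. By Fact \ref{facts}(c), $\kappa\iota$ then induces a Nash embedding of $M/G=F/L(R)$ in $R^k$.
\end{Remark}

Call an equivariant Nash map from $M$ to the $R$-points of a smooth $H$-variety \emph{good} if it is proper, its nonempty fibres are the $N$-orbits, and it is an immersion at every point with trivial stabilizer in $N$.

\begin{Lemma}\label{linear}
If the action is proper and $H$ is linear, there is a good map from $M$ to an $H$-module.
\end{Lemma}
\begin{proof}
Restriction of $\iota$ gives a proper $G'$-equivariant Nash immersion $\iota':\Fr(M)\to Q^+\times V$ whose fibres are the $N$-orbits. The lower right $n\times n$ block of its first component is positive definite, $G$-invariant and $\GL_n(R)$-equivariant. So the frames on which this block is the identity form a $G$-stable Nash principal $O_n(R)$-bundle $\Fr_0(M)\to M$.

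Embed $Q\times V$ as a closed subvariety of an $L$-module $V''$. Choose a finite-dimensional $H$-submodule of $R[V'']^{O_n}$ which generates this algebra. It defines an $H$-equivariant, $O_n$-invariant morphism from $V''$ to an $H$-module $V_0$. Its composite with $\iota'|\Fr_0(M)$ descends to a Nash map $M\to V_0$. If $x$ has trivial stabilizer in $N$, the image under $\iota'$ of a frame at $x$ has trivial stabilizer in $O_n(R)$. So the map is good by Fact \ref{facts}(c).
\end{proof}

\subsection*{Step V. The general case}

\begin{Lemma}\label{alb}
If the action is effective, there is an equivariant Nash map $M\to B(R)$, where $B$ is a homogeneous $H$-variety with linear stabilizers.
\end{Lemma}
\begin{proof}
Let $a:H^0\to A$ be the largest abelian variety quotient of $H^0$; its kernel is linear. Take $\psi$ and $Y$ from Lemma \ref{bir}. Each component $Y_i$ of $Y$ has an $R$-point, and by effectiveness $H^0$ acts on it with finite kernel. We use the Nishi--Matsumura theorem in the form of Corollary 4 of \cite{Brion2}: for an action of $H^0$ with finite kernel on a geometrically integral normal quasiprojective variety, the induced action of $A$ on the Albanese variety has finite kernel. Together with Poincar\'e reducibility, this gives an integer $k\ge1$ and a morphism $\alpha:Y\to A$ with $\alpha(hy)=k\,a(h)+\alpha(y)$ for $h\in H^0$.

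Let $h_1,\dots,h_r\in\rho(G)$ represent $H/H^0$, write $\Ad$ for the conjugation action of $H$ on $A$, and put
\[
\beta(y)=\sum_j\Ad(h_j)\,\alpha(h_j^{-1}y).
\]
Writing $hh_j=h_{j'}c_j$ with $c_j\in H^0$, we find that $\beta(hy)=\Ad(h)\beta(y)+c(h)$, where $c(h)=k\sum_j\Ad(h_{j'})a(c_j)$. For $h\in H^0$ we have $c(h)=rk\,a(h)$. So $\beta$ is surjective, and $z\mapsto\Ad(h)z+c(h)$ is a transitive action of $H$ on $A$ with linear stabilizers. Call this $H$-variety $B$. A rational map from a smooth variety to an abelian variety is a morphism, so $\beta\psi$ extends to $U$. Its restriction to $M$ is equivariant by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first find a good map $\varphi_0$ from $M$ to a quasiprojective $H$-variety. For linear $H$ this is Lemma \ref{linear}, and the target is affine. Otherwise use Lemma \ref{alb}. The $G$-orbits in $B(R)$ are open and finite in number. Treating their preimages separately and taking a disjoint union at the end, we may assume that $M$ maps onto one orbit $Gz$. Then $M=G\times_{G_1}M_1$, where $M_1$ is the fibre over $z$ and $G_1\supset N$ is the stabilizer of $z$. The Zariski closure $H_1$ of $\rho(G_1)$ is linear, so Lemma \ref{linear} gives a good map from $M_1$ to an $H_1$-module $V_0$. The induced map
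\[
\varphi_0:G\times_{G_1}M_1\longrightarrow(H\times^{H_1}V_0)(R)
\]
is a map of bundles over the open and closed embedding $G/G_1\to(H/H_1)(R)$. So it is good. Its target is a vector bundle over $H/H_1$, hence quasiprojective.

We finish with the normalization argument of \cite{AM}. The Zariski closure of $\varphi_0(M)$ is $H$-stable and of pure dimension $n$, and each component of $M$ dominates one of its components. Let $X$ be its normalization. As rings of Nash functions are normal, $\varphi_0$ lifts uniquely to a Nash map $\varphi:M\to X(R)$. The lift is equivariant by uniqueness. It is proper, and it satisfies (i) because $N$ acts trivially on $X$.

If $\varphi_0$ is an immersion at $x$, the completed local ring of $X$ at $\varphi(x)$ maps onto that of $M$ at $x$. The former is a domain of dimension $n$, so this map is an isomorphism, which proves (ii). If $N$ acts freely, $\varphi(M)$ is thus open and closed in the set of $R$-points of the smooth locus of $X$.
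\end{proof}

\section{The non proper case}

For arbitrary actions, varieties have to be replaced by orbifolds. By an \emph{$H$-orbifold} we mean a smooth Deligne--Mumford stack of finite type, not necessarily separated, with an action of $H$, which contains a quasiprojective $H$-variety as a dense invariant open substack.

\begin{Theorem}\label{orb}
Let $\rho:G\to H(R)$ be an algebraization and $M$ any affine Nash $G$-manifold. Then $M$ is an open subset of $U(R)$ for a smooth variety $U$ having an \'etale morphism to an $H$-orbifold $\mathcal X$, whose restriction to $M$ is equivariant.
\end{Theorem}
\begin{proof}
In the notation of Step I take $\mathcal X=[P/\Gamma]=[Z/\GL_n]$. It is smooth and Deligne--Mumford by Lemma \ref{groupoid}. The restriction of $\Gamma$ to $P^\circ$ is $P^\circ\times_YP^\circ$, so the image of $P^\circ$ in $\mathcal X$ is the invariant open subvariety $\tau(P^\circ)$ of $Y$. The \'etale morphism and its equivariance are obtained from Proposition \ref{space} on dividing by $\GL_n$.
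\end{proof}

In the next two results an \emph{algebraic $G$-space} is a set $X(R)$, where $X$ is a variety with an action of an algebraic group $H'$, and $G$ acts through a Nash homomorphism $G\to H'(R)$. We allow any $H'$ and any such homomorphism.

\begin{Proposition}\label{counter}
Every noncompact affine Nash group $G$ has an effective affine Nash $G$-manifold which admits no equivariant Nash immersion into an algebraic $G$-space.
\end{Proposition}
\begin{proof}
By \cite{PS}, $G$ has a one-dimensional torsion-free semialgebraic subgroup $J$. It is a closed, connected, affine Nash subgroup, so by \cite{HP2} it is Nash isomorphic to $(R,+)$ or to $(R_{>0},\cdot)$. We first define an action of $J$ on an interval $M_0$.

For $J=(R,+)$ let $M_0=R$. The function $u=x^{-2}-x^2$ maps each open half line diffeomorphically onto $R$. Let $t\in J$ fix $0$ and act on each half line by $u\mapsto u+t$. In the Nash coordinate $y=x/\sqrt{1-x^4}$ at $0$ the action is $y\mapsto y/\sqrt{1+ty^2}$. So it is Nash, and its generating vector field has a zero of order $3$.

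For $J=R_{>0}$ let $M_0=(-1,2)$ and
\[
w=\frac{x(2-x)}{(1+x)(1-x)^2},\qquad y=(1-x)\sqrt{\frac{1+x}{x(2-x)}} .
\]
We have $w'/w=\frac1{x(1+x)}+\frac{3-x}{(1-x)(2-x)}$, which is negative on $(-1,0)$ and $(1,2)$ and positive on $(0,1)$. It follows that $w:(-1,1)\to R$ and $y:(0,2)\to R$ are Nash diffeomorphisms, with $y=w^{-1/2}$ on $(0,1)$. So $w\mapsto tw$ and $y\mapsto t^{-1/2}y$ define a Nash action. Its generating vector field has two zeros, with eigenvalues $1$ and $-1/2$.

Suppose that $M_0$ has an equivariant Nash immersion into an algebraic $J$-space. The Zariski closure of its image is an irreducible curve, and the Zariski closure of the image of $J$ acts on the smooth projective model of this curve. The immersion lifts to a local diffeomorphism into the $R$-points of the model, and it carries our vector field to a regular one. But a nonzero regular vector field on a smooth projective curve has either no zero, or one double zero, or two simple zeros with opposite eigenvalues. In both cases we have a contradiction.

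Finally let $M=G\times_JM_0$. It is affine by Remark \ref{quot}, applied to the free proper action of $J$ on $G\times M_0$. Points with trivial stabilizer are dense in $M$, so the action is effective. An equivariant immersion of $M$ would restrict to one of $M_0$.
\end{proof}

One might still hope for an isogeny in the weakest sense, an equivariant map with finite fibres. This fails as well.

\begin{Proposition}
For $G=R_{>0}^2$ there is a connected effective affine Nash $G$-surface which has no equivariant Nash map with finite fibres to an algebraic $G$-space.
\end{Proposition}
\begin{proof}
Let $S^1$ be the circle of rays in $R^2$, and let $G$ act on $S^1\times R$ by $(t,t')([a:b],y)=([a:tb],t'y)$. On each of the two charts $a>0$ and $a<0$ we use the coordinates $(x,y)$ with $x=b/a$. Let $M$ be the blowup of $S^1\times R$ at the origin of the first chart. It is the set of $R$-points of a smooth quasiprojective surface, and the action lifts to it.

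Suppose that $\varphi:M\to X(R)$ is equivariant and Nash, with finite fibres. We may assume that the image of $G$ is Zariski dense in $H'$, which is then connected and commutative. Let $\varphi_+$ and $\varphi_-$ be the restrictions of $\varphi$ to the quadrants $x,y>0$ of the two charts. The Zariski closure of $\varphi(M)$ is a geometrically irreducible surface, in which the $H'$-orbits of $\varphi_+(1,1)$ and $\varphi_-(1,1)$ are both open. So these points differ by some $h\in H'(R(\sqrt{-1}))$, and by commutativity $\varphi_+=h\varphi_-$. Now $\varphi_-$ has a limit at the origin, hence so has $\varphi_+$. Thus $\varphi$ is constant on an arc of the exceptional circle, a contradiction.
\end{proof}

Every action of a compact group is proper. So Theorem \ref{main} and Proposition \ref{counter} together determine the groups all of whose actions are algebraic.

\begin{Corollary}
Let $H$ be an algebraic group and $G$ a Zariski dense Nash subgroup of $H(R)$. Then $G$ is compact if and only if every effective affine Nash $G$-manifold is equivariantly Nash diffeomorphic to a union of connected components of $X(R)$, for some smooth quasiprojective $H$-variety $X$.
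\end{Corollary}

\end{document}
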